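\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{On the linearity of groups with definable $f$-generics in $P$-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem{Question}{Question}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rmk}[Prop]{Remark}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Fact}[Prop]{Fact}
\newtheorem*{Claim}{Claim}

\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qp}{{\mathbb Q}_p}
\newcommand{\Zp}{{\mathbb Z}_p}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Ow}{{\mathcal O}_w}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fz}{\mathfrak z}
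\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sq}{\subseteq}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\maketitle

\begin{abstract}
We study groups with definable $f$-generics ($dfg$ groups) in $p$-adically closed fields and their $P$-minimal expansions. In the pure field, a $dfg$ group is known to embed with finite index in a trigonalizable algebraic group once one passes to a finite index subgroup and divides by a finite subgroup.

We show that the whole group embeds in a linear algebraic group, and that this remains true when restricted analytic functions are added. Precisely, a semialgebraic or subanalytic group is $dfg$ if and only if it is definably isomorphic to a finite index subgroup of a linear algebraic group with trigonalizable identity component. In every $P$-minimal theory with definable Skolem functions, we show that a $dfg$ group has a finite index subgroup which is built from additive and multiplicative groups and is algebraic modulo a central vector group. We also identify the only possible obstruction to linearity in that generality.
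\end{abstract}

\section{Introduction}

Two classes lie at opposite ends of the definably amenable $NIP$ groups studied in \cite{CS}. A group is $fsg$ if it has a global type whose translates are all finitely satisfiable in one small model. It is $dfg$ if it has a global type whose translates are all definable over one small model. In a $p$-adically closed field, $fsg$ is the same as definable compactness \cite{OP,J}, and every definably amenable group has a normal $dfg$ subgroup with $fsg$ quotient \cite{PYZ}. The $dfg$ groups are therefore one of the two basic ingredients of the theory.

Their structure was first described by Pillay and Yao \cite{PY}. They proved that a $dfg$ group $G$ definable over $\Qp$ in the ring language has definable subgroups $G_0\vartriangleleft\dots\vartriangleleft G_n$, with $G_0$ finite and $G_n$ of finite index, whose successive quotients are $\Ga$ or finite index subgroups of $\Gm$. The strongest version known to us is due to Pillay, Yao and Zhang \cite[Theorem 5.6]{PYZ} (see also \cite{Z}). Over any model of the theory of $\Qp$, a finite index subgroup of a $dfg$ group has a definable homomorphism, with finite kernel and finite index image, to a split solvable algebraic group.

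These results lose a finite amount of information at both ends of the group. They are also confined to the pure field, and $P$-minimal theories are left aside in \cite{PYZ}. The proof in \cite{PY} starts from a homomorphism to an algebraic group supplied by \cite{MOS}, which depends on definable functions being algebraic. This starting point is lost in the subanalytic structure, where definable groups need not even be locally algebraic. For example, let $s\in\Zp$ act on $\Zp^2$ by the diagonal matrix with entries $\exp(p^2s)$ and $\exp(p^2\alpha s)$, where $\alpha\in\Zp\setminus\Q$. The semidirect product is subanalytic, and its Lie algebra is not that of an algebraic group.

\begin{Question}\label{Q1}
Is a $dfg$ group itself a finite index subgroup of an algebraic group? What happens in expansions of the field?
\end{Question}

Our first result answers this in the semialgebraic and subanalytic settings.

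\begin{Theorem}\label{T1}
Let $T$ be the theory of a finite extension of $\Qp$, either as a pure field or with its subanalytic structure, and let $\K$ be a monster model of $T$. A group $G$ definable in $\K$ is $dfg$ if and only if it is definably isomorphic to a finite index subgroup of $\bG(\K)$, for some linear algebraic group $\bG$ over $\K$ whose identity component is trigonalizable over $\K$.
\end{Theorem}

In particular every subanalytic $dfg$ group is definably isomorphic to a semialgebraic one. The form of the conclusion cannot be improved (Remark \ref{sharp}).

The second result extends the theorem of Pillay and Yao, with $G_0$ trivial, to all $P$-minimal theories with definable Skolem functions. By \cite{Mo}, these are the $P$-minimal theories with classical cell decomposition. Write $P_n$ for the group of nonzero $n$-th powers.

\begin{Theorem}\label{T2}
Let $T$ be $P$-minimal with definable Skolem functions, and let $G$ be a $dfg$ group definable in a monster model $\K$. Then $G$ has a definable finite index subgroup $H$ such that, for some $n$:
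\begin{enumerate}
\item[(i)] There is a chain $1=H_0\leq\dots\leq H_d=H$ of definable normal subgroups of $H$ with each $H_{i+1}/H_i$ definably isomorphic to $(\K,+)$ or to $P_n$.
\item[(ii)] $H=UA$, where $U$ is a definable normal subgroup definably isomorphic to the group of $\K$-points of a unipotent algebraic group, and $A$ is definable and commutative. The group $V=U\cap A$ is central in $H$, and definably $V\cong\K^k$ and $A/V\cong(P_n)^r$ for some $k,r$.
\item[(iii)] $H/V$ is definably isomorphic to a finite index subgroup of the group of $\K$-points of a connected trigonalizable algebraic group.
\end{enumerate}
Conversely, a definable group with a definable finite index subgroup as in (i) is $dfg$.
\end{Theorem}

The difference between the two theorems comes down to splitting $A$. Say that $T$ \emph{has Puiseux expansions} if for each definable $F:\K\to\K$ there are $n,m\geq1$ and a polynomial $R\in\K[z]$ such that $F(z^n)-R(z)\to0$ as $z\to\infty$ in $P_m$.

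\begin{Theorem}\label{T3}
Let $T$ be $P$-minimal with definable Skolem functions. The following are equivalent, and they hold if $T$ has Puiseux expansions.
\begin{enumerate}
\item[(a)] Every definable commutative extension of a group $P_n$ by a vector group $\K^k$ splits definably over some $P_{n'}\leq P_n$.
\item[(b)] Every $dfg$ group is definably isomorphic to a finite index subgroup of $\bG(\K)$, for a linear algebraic group $\bG$ with trigonalizable identity component.
\end{enumerate}
\end{Theorem}

We do not know whether (a) can fail, and we do not treat $P$-minimal theories without definable Skolem functions, which exist by \cite{CN}.

Our proofs do not use the earlier structure theorems. The connected component $G^0$ acts faithfully on the field of germs of definable functions at a definable $f$-generic type. This field is valued, with residue field $\K$, and we filter $G^0$ in the way one filters a Galois group by ramification subgroups. Several ideas have precedents in the $o$-minimal setting. Miller and Starchenko \cite{MS} classified one-dimensional ordered groups through growth at infinity. Peterzil and Starchenko split torsion-free abelian groups in $\mathbb R_{\rm an}$ using Puiseux expansions \cite{PS05}, and proved that stabilizers of definable types are torsion-free and solvable \cite{PS17}. In $p$-adically closed fields, And\'ujar Guerrero and Johnson \cite{AGJ} analysed definable types by means of filtered valued vector spaces.

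The remainder of this section collects background. Section 2.1 introduces fields of germs, and Section 2.2 studies the action of $G^0$ on them. Section 2.3 contains the splitting results. Section 2.4 treats unipotent parts and linear representations, and Section 2.5 proves the three theorems.

\subsection{Notations}

From now on $T$ is a complete $P$-minimal theory with definable Skolem functions, possibly after naming constants, and $\K$ is a monster model. The underlying field is elementarily equivalent to a finite extension of $\Qp$. Definable groups live in powers of $\K$, and parameters are allowed. Each of our conclusions about a group $G$ asserts that finitely many definable objects with first-order properties exist. So these objects can be found over any model over which $G$ is defined.

The valuation is $v$, the value group is $\Gamma$ with least positive element $1$, and the residue field has $q$ elements. The ball of radius $\gamma$ about $x$ is $B(x,\gamma)=\{y: v(y-x)\geq\gamma\}$. Each $P_n$ has finite index in $\K^\times$, and is torsion-free when $n$ is divisible by the number of roots of unity in $\K$. Hence $P_\infty=\bigcap_nP_n$ is uniquely divisible, and $x^\rho\in P_\infty$ is defined for $x\in P_\infty$ and $\rho\in\Q$. Boldface letters denote linear algebraic groups over $\K$.

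\subsection{$P$-minimal fields}

$P$-minimality \cite{HM} means that in every model, each definable subset of the field is definable in the ring language. By \cite{HM} there is a dimension for definable sets, which definable maps do not increase, and which equals $r$ on subsets of $\K^r$ with interior.

\begin{Fact}\label{CD}
The following hold in every model $K$ of $T$, with value group $\Gamma_K$.
\begin{enumerate}
\item[(i)] \cite[Theorem A]{CD} A definable nested family of balls has nonempty intersection.
\item[(ii)] \cite[Theorem C]{CD}, building on \cite{DH}. Every definable subset of $K\times\Gamma_K^d$ is definable in the pure valued field $K$.
\item[(iii)] \cite{C03} Definable subsets of $\Gamma_K^d$ are Presburger sets. The domain of a definable partial function $\Gamma_K\to\Gamma_K$ splits into finitely many sets, each an interval intersected with a congruence class, on which the function is affine with rational slope.
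\end{enumerate}
\end{Fact}

\begin{Fact}\label{QE}
Let $(X_y)$ be a definable family of subsets of $\K$, and let $Z\sq\K\times\Gamma^d$ be definable.
\begin{enumerate}
\item[(i)] There is $n$ such that, for each $y$ and each coset of $P_n$, the sufficiently large elements of the coset are all in $X_y$ or all outside $X_y$.
\item[(ii)] There is $b\in\N$ such that, for all $y$ and $\gamma$, at most $b$ balls of radius $\gamma$ meet both $X_y$ and its complement.
\item[(iii)] There are $m\in\N$ and $\alpha\in\Gamma$ such that $Z_x=Z_{x'}$ whenever $v(x)<\alpha$ and $v(x-x')\geq v(x)+m$.
\end{enumerate}
\end{Fact}
\noindent{\em Explanation.} By $P$-minimality, compactness and quantifier elimination \cite{PR}, each $X_y$ is a Boolean combination of boundedly many conditions $Q(x)=0$ and $Q(x)\in P_n$, with $n$ and $\deg Q$ bounded. For large $x$ the leading term of $Q$ decides such a condition, giving (i). For a suitable fixed $m\in\N$, the condition is constant on $B(x,\gamma)$ unless $v(x-\xi)\geq\gamma-m$ for some root $\xi$ of $Q$. Each root accounts for at most $q^m$ balls, giving (ii). For (iii), use Fact \ref{CD}(ii) and elimination of field quantifiers \cite{F}. They show that $Z_x$ depends only on the classes modulo some group $B(1,m)$ of finitely many polynomial values $Q(x)$. For large $x$, these depend only on the class of $x$.

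\medskip

By (i), the conditions $v(x)<\Gamma$ and $x\in P_n$ for all $n$ determine a complete global type $\p_\infty$, which is definable. It is invariant under addition of elements of $\K$ and under multiplication by $P_\infty$. Every unbounded definable subset of $\K$ belongs to $\lambda\p_\infty$ for some $\lambda\in\K^\times$.

The \emph{subanalytic structure} on a finite extension $K_0$ of $\Qp$ has a symbol for each power series converging on a power of the valuation ring, interpreted as $0$ elsewhere. Both the pure field and this expansion are $P$-minimal with definable Skolem functions \cite{vdD84,DvdD,DHM,C04}.

\begin{Fact}\cite[Theorem 6.3.8]{CL}\label{terms}
In a model of the subanalytic theory, a field-valued function definable over a set $A$ has the form $\tau(x,g(x))$. Here $g$ is an $A$-definable map to the leading term sorts. The term $\tau$ is built over $A$ from the field operations, the analytic functions, and symbols which take the coefficients of a polynomial and a leading term, and return a simple root of that polynomial or $0$.

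Consequently, a subfield containing $K_0$ which is relatively algebraically closed and closed under the analytic functions is definably closed.
\end{Fact}

\subsection{$dfg$ groups}

We use the following equivalent form of the definition (see \cite{AGJ}): $G$ is $dfg$ if it has a global definable type $\p$ with boundedly many left translates. This property passes up and down between a group and a definable finite index subgroup. The type $\p_\infty$ shows that $(\K,+)$, $\K^\times$ and $P_n$ are $dfg$. Let $G^0$ be the intersection of the definable finite index subgroups of $G$.

The next two facts are known; see \cite[Lemma 1.15]{PY16} for the first, and \cite{PY} and \cite[Lemma 2.3]{JY} for the second in the pure field. We recall the arguments to show that they apply here.

\begin{Fact}\label{stab}
If $\p$ witnesses that $G$ is $dfg$, then the stabilizer of $\p$ is $G^0$.
\end{Fact}
\begin{proof}
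For a formula $\phi(x,y)$, consider the $g$ such that $\phi(hgx,y)\in\p\Leftrightarrow\phi(hx,y)\in\p$ for all $h\in G$ and all $y$. They form a definable subgroup of bounded, hence finite, index. The stabilizer is the intersection of these subgroups. Conversely, a definable normal subgroup of finite index has exactly one coset in $\p$, so it contains the stabilizer.
\end{proof}

Thus $G^0$ is the intersection of a small directed family of definable groups. By compactness, a definable subgroup containing $G^0$ has finite index. Likewise, a definable function which is a homomorphism on $G^0$ is a homomorphism on some definable finite index subgroup.

\begin{Fact}\label{exact}
Let $1\to A\to B\xrightarrow{\pi}C\to1$ be an exact sequence of definable groups and maps. Then $B$ is $dfg$ if and only if $A$ and $C$ are.
\end{Fact}
\begin{proof}
Let $s$ be a definable section of $\pi$. A witness for $B$ pushes forward to witnesses for $C$ and $A$ along the equivariant maps $\pi$ and $x\mapsto x\,s(\pi x)^{-1}$.

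Conversely, let $\mathfrak q$ and $\mathfrak r$ be witnesses for $C$ and $A$. Let $c\models\mathfrak q$ and $M=\dcl(\K c)$, and let $a$ realize the heir of $\mathfrak r$ over $M$. Then $\tp(s(c)a/\K)$ is definable. For $g\in B$ we have $g\,s(c)a=s(\pi(g)c)\,a'a$ with $a'\in A(M)$. The coset of $a'$ modulo $A^0$ meets $A(\K)$, so $\tp(a'a/M)$ is the heir of a translate of $\mathfrak r$. Hence $\tp(g\,s(c)a/\K)$ is determined by a translate of $\mathfrak q$ and a translate of $\mathfrak r$.
\end{proof}

\subsection{Nilpotent groups and trigonalizable groups}

\begin{Fact}[Mal'cev correspondence; see {\cite[Chapter 10]{K}}]\label{malcev}
A uniquely divisible nilpotent group $U$ carries the structure of a nilpotent Lie algebra $\fu$ over $\Q$. Its operations are finite group words with rational exponents, and the Baker--Campbell--Hausdorff formula recovers the group law. Homomorphisms, centres, and divisible normal subgroups correspond to Lie homomorphisms, centres, and ideals.
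\end{Fact}

We write $\exp:\fu\to U$ for the identification. Conjugation by $\exp X$ acts on $\fu$ as $e^{\ad X}$. If $U$ is definable, so is $\fu$.

\begin{Fact}\cite[Chapters 14 and 16]{M}\label{alg}
\begin{enumerate}
\item[(i)] The Baker--Campbell--Hausdorff formula gives an equivalence between finite-dimensional nilpotent Lie algebras and unipotent algebraic groups over $\K$.
\item[(ii)] A connected group $\bB$ is trigonalizable if and only if $\bB=\bB_u\rtimes\bS$, with $\bB_u$ unipotent and $\bS$ a split torus. Quotients of such groups are trigonalizable, and the commutative ones are the groups $\Ga^j\times\Gm^l$.
\end{enumerate}
\end{Fact}

\section{Main Results}

\subsection{The field of germs at a definable type}

Let $a=(a_1,\dots,a_m)$ realize a global definable type, and let $L=\dcl(\K a)$. This is an elementary extension of $\K$, whose elements are the values $F(a)$ of definable functions. The set
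\[
\Ow=\{b\in L: v(b)\geq\gamma\text{ for some }\gamma\in\Gamma\}
\]
is a valuation ring containing $\K$, with maximal ideal $\m=\{b:v(b)>\Gamma\}$. Let $w$ be its valuation, $\Delta$ the value group, and $\res$ the residue map. A \emph{definable family of germs} is a family $f_y=F(a,y)$, where $F$ is definable and $y$ ranges over a definable set in $\K$.

Part (ii) below is an analogue of the Wilkie inequality \cite{vdD97}.

\begin{Lemma}\label{germs}
\begin{enumerate}
\item[(i)] $\Ow=\K\oplus\m$, so the residue field of $w$ is $\K$.
\item[(ii)] $\Delta$ has rational rank at most $m$. In particular it is countable.
\item[(iii)] Let $(f_y)$ be a definable family of germs and $b\in L^\times$. The set of $y$ with $w(f_y)\geq w(b)$ is definable, and $y\mapsto\res(f_y/b)$ is a definable function on it. Moreover $w(f_y)$ takes only finitely many values.
\end{enumerate}
\end{Lemma}
\begin{proof}
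(i) Let $b\in\Ow$. Since $\tp(b/\K)$ is definable, the sets $B_\gamma=\{c\in\K:v(b-c)\geq\gamma\}$ form a definable family. Some $B_\gamma$ is nonempty. If $B_\gamma$ is nonempty then so is $B_{\gamma+1}$, as the residue field of $v$ is finite. By Presburger induction every $B_\gamma$ is a ball. Fact \ref{CD}(i) gives a common point $c$, and $b-c\in\m$.

(ii) Put $L_i=\dcl(\K a_1\dots a_i)$. An element $b\in L_i^\times$ has the form $F(a_i)$ with $F$ definable over the model $L_{i-1}$. By Fact \ref{CD}(ii), $v\circ F$ is definable over $L_{i-1}$ in the pure valued field. The relative algebraic closure of $L_{i-1}(a_i)$ in $L$ is an elementary substructure for that language \cite{PR}, so $v(b)$ lies in its value group. Hence $v(L_i^\times)/v(L_{i-1}^\times)$ has rational rank at most $1$. Finally, $\Delta$ is a quotient of $v(L^\times)/\Gamma$.

(iii) The condition $f_y/b-c\in\m$ on $(y,c)$ says that $v(f_y/b-c)\geq\gamma$ for all $\gamma\in\Gamma$. It is definable because $\tp(a/\K)$ is. With (i), this proves the first assertion, and shows that each fibre of $y\mapsto w(f_y)$ is definable. There are countably many fibres by (ii), so finitely many by saturation.
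\end{proof}

By (i), for each $\delta\in\Delta$ the $\K$-vector space
\[
\gr_\delta=\{b: w(b)\geq\delta\}/\{b:w(b)>\delta\}
\]
has dimension one.

Fix $t\models\p_\infty$ and let $L_\infty=\dcl(\K t)$. Its value group is $\Q$, normalized so that $w(t^\rho)=-\rho$. For $y\in\K$ and $x\in P_\infty$, it has automorphisms over $\K$ given by
\[
\tau_y:F(t)\mapsto F(t+y),\qquad \mu_x:F(t)\mapsto F(xt).
\]
The automorphism $\mu_x$ acts on $\gr_{-\rho}$ as multiplication by $x^\rho$. Since $t^{1/n}\models\p_\infty$, Fact \ref{QE}(i) shows that $T$ has Puiseux expansions exactly when each element of $L_\infty$ is congruent modulo $\m$ to a finite sum $\sum_{\rho\geq0}c_\rho t^\rho$ with $c_\rho\in\K$.

\begin{Lemma}\label{homs}
\begin{enumerate}
\item[(i)] Every definable additive map $\K^k\to\K^l$ is $\K$-linear.
\item[(ii)] A $dfg$ subgroup of $(\K,+)$ is $0$ or $\K$. A $dfg$ subgroup of $\K^\times$ is finite or has finite index.
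\item[(iii)] All definable homomorphisms $\K\to\K^\times$ and $(P_n)^r\to\K$ are trivial.
\item[(iv)] Let $\psi:(P_n)^r\to(\K^\times)^l$ be a definable homomorphism. There are $e\geq1$, a multiple $n'$ of $n$, and an algebraic homomorphism $\varphi:\Gm^r\to\Gm^l$, such that $\psi(x^e)=\varphi(x)$ on $(P_{n'})^r$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The scalars commuting with the map form a definable subfield. It is infinite, so it contains a ball, and therefore equals $\K$.

(ii) Let $S\leq\K$ be $dfg$, and let $b$ realize a witnessing type. If $b\in\Ow$, then $\res(b)=\res(b+s)=\res(b)+s$ for $s\in S^0$. So $S^0=0$, and $S$ is finite, hence zero. Otherwise $S$ is unbounded and belongs to some $\lambda\p_\infty$. That type is invariant under all translations, so $S=\K$.

Similarly let $S\leq\K^\times$. If $w(b)=0$, taking residues shows that $S^0=1$, so $S$ is finite. Otherwise $S$ is unbounded and belongs to some $\lambda\p_\infty$. Then $S$ contains $P_\infty$, and hence some $P_n$.

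(iii) The image of a definable homomorphism $\K\to\K^\times$ is divisible, so it lies in the torsion-free group $P_\infty$, which has infinite index. The image is $dfg$, so it is trivial by (ii).

For the second assertion we may take $r=1$. Given $\psi:P_n\to\K$, let $f=\psi(t)$. Then $\mu_xf=f+\psi(x)$ for $x\in P_\infty$. If $w(f)=-\rho<0$, this would force $x^\rho=1$ for all such $x$. So $f\in\Ow$, and taking residues gives $\psi(P_\infty)=0$. Then $\psi$ has finite image, and is zero.

(iv) We may take $r=l=1$. With $f=\psi(t)$ we have $\mu_xf=\psi(x)f$. So $\psi(x)=x^\rho$ on $P_\infty$, where $\rho=-w(f)$. Let $e$ be the denominator of $\rho$ and apply compactness.
\end{proof}

\subsection{The action of a $dfg$ group on germs}

In this subsection $G\sq\K^m$ is $dfg$, the tuple $a$ realizes a witnessing type, and $L=\dcl(\K a)$. By Fact \ref{stab}, the rule
\[
\sigma_g(F(a))=F(g^{-1}a)
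\]
defines an action of $G^0$ on $L$ by automorphisms over $\K$. These automorphisms preserve $\Ow$. The action is faithful, since $g^{-1}a=a$ implies $g=1$.

\begin{Lemma}\label{chars}
$G^0$ acts trivially on $\Delta$. It acts on $\gr_\delta$ through a character $\chi_\delta:G^0\to P_\infty$, which extends to a definable homomorphism from a definable finite index subgroup of $G$ to $\K^\times$.
\end{Lemma}
\begin{proof}
By Lemma \ref{germs}(iii), applied to the families $(F(g^{-1}a))_{g\in G}$, all orbits on $\Delta$ are finite. The action preserves the order, so it is trivial. If $w(b)=\delta$, then $g$ acts on $\gr_\delta$ by the scalar $\chi_\delta(g)=\res(\sigma_gb/b)$. By Lemma \ref{germs}(iii) and compactness, $\chi_\delta$ extends as stated. The preimage of each $P_n$ under the extension has finite index, and so contains $G^0$.
\end{proof}

\begin{Lemma}\label{flag}
Let $\theta:G\to\GL_k(\K)$ be a definable homomorphism. Some definable finite index subgroup of $G$ preserves a complete flag in $\K^k$.
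\end{Lemma}
\begin{proof}
The map $\iota(x)=\theta(a)^{-1}x$ is a $\K$-linear embedding of $\K^k$ in $L^k$. For $g\in G^0$,
\[
\sigma_g\iota(x)=\theta(g^{-1}a)^{-1}x=\iota(\theta(g)x).
\]
To a nonzero vector in $L^k$ attach the pair consisting of the index of its first nonzero coordinate and the $w$-value of that coordinate. Ordering the pairs lexicographically gives a $G^0$-invariant filtration of $L^k$ by $\K$-subspaces, with one-dimensional graded pieces. Its pullback under $\iota$ is a $G^0$-invariant complete flag. The stabilizer of this flag is definable and contains $G^0$.
\end{proof}

\begin{Def}
A definable group $U$ is \emph{poly-$\Ga$} if there is a chain $U=U_0\geq\dots\geq U_d=1$ in which each $U_{i+1}$ is the kernel of a definable surjective homomorphism $U_i\to(\K,+)$. A \emph{standard sequence} for $G$ is a definable exact sequence
\[
1\lra U\lra H\xrightarrow{\ \pi\ }(P_n)^r\lra1
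\]
with $H$ of finite index in $G$ and $U$ poly-$\Ga$.
\end{Def}

A poly-$\Ga$ group has no proper subgroup of finite index, because $\K$ is divisible. So in a standard sequence, every finite index subgroup of $H$ contains $\pi^{-1}((P_{n'})^r)$ for some multiple $n'$ of $n$. By \emph{shrinking} $H$ we mean replacing it by such a subgroup and $n$ by $n'$. This does not change $U$.

\begin{Prop}\label{standard}
Every $dfg$ group $G$ has a standard sequence.
\end{Prop}
\begin{proof}
Consider definable homomorphisms $\pi:H\to(\K^\times)^r$ with finite index image, where $H$ has finite index in $G$. We allow $r=0$, and always $r\leq\dim G$. Choose one with $r$ maximal. Let $N=\ker\pi$ and $W=N\cap G^0$.

\begin{Claim}
$W$ acts trivially on every $\gr_\delta$.
\end{Claim}
\begin{proof}
Extend $\chi_\delta$ to a definable finite index subgroup $H'\leq H$. By Fact \ref{exact}, the groups $N\cap H'$ and $\chi_\delta(N\cap H')$ are $dfg$. If the latter had finite index in $\K^\times$, then $(\pi,\chi_\delta)(H')$ would have finite index in $(\K^\times)^{r+1}$, contrary to maximality. So it is finite by Lemma \ref{homs}(ii). Then $\chi_\delta(W)$ is a finite subgroup of $P_\infty$, and is trivial.
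\end{proof}

For $1\leq j\leq m$ and $\delta\in\Delta$, let
\[
W_{j,\delta}=\{g\in W:\ \sigma_ga_i=a_i\text{ for }i<j,\ \ w(\sigma_ga_j-a_j)\geq\delta\}.
\]
We have the identity
\[
\sigma_{gh}a_j-a_j=(\sigma_ga_j-a_j)+\sigma_g(\sigma_ha_j-a_j).
\]
Together with the Claim, it shows that $W_{j,\delta}$ is a subgroup, and that $g\mapsto\sigma_ga_j-a_j$ induces a homomorphism $W_{j,\delta}\to\gr_\delta\cong\K$. By Lemma \ref{germs}(iii) these subgroups and maps are relatively definable in $W$, and $w(\sigma_ga_j-a_j)$ takes finitely many values.

Run through $j=1,\dots,m$, and for each $j$ through these values in increasing order. We obtain a finite chain $W=W_0\geq\dots\geq W_d$ in which each $W_{i+1}$ is the kernel of a relatively definable homomorphism $W_i\to\K$. Elements of $W_d$ fix $a$, so $W_d=1$.

The properties of this chain are universal statements about $W$. By compactness, after replacing $H$ by a definable finite index subgroup, the kernel $U$ of $\pi$ on $H$ has a definable chain $U=U_0\geq\dots\geq U_d=1$ with $U_{i+1}$ the kernel of a definable homomorphism $\lambda_i:U_i\to\K$. By Fact \ref{exact} and induction, every $U_i$ and every $\lambda_i(U_i)$ is $dfg$. By Lemma \ref{homs}(ii), each $\lambda_i$ is zero or surjective. So $U$ is poly-$\Ga$. Finally $\pi(H)$ contains some $(P_n)^r$, and we replace $H$ by its preimage.
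\end{proof}

\subsection{Commutative extensions of one-dimensional groups}

We first show that, as for Puiseux series, a finite difference lowers the order of growth by at least one. In the subanalytic case this follows from the Jacobian property of \cite{CL}. In general we use a counting argument.

\begin{Lemma}\label{gain}
For $f\in L_\infty^\times$ and $y\in\K$ we have $w(\tau_yf-f)\geq w(f)+1$.
\end{Lemma}
\begin{proof}
Write $f=F(t)$, assume $y\neq0$, and work in the model $L_\infty$. Apply Fact \ref{QE}(iii) to the relations ``$F(B(x,\gamma))$ lies in a ball of radius $\beta$'' and ``$v(F(x))\geq\beta$''. We get $m\in\N$ such that, with $\gamma_0=v(t)+m$, neither relation depends on $x\in B(t,\gamma_0)$.

For $\gamma\geq\gamma_0$, let $d(\gamma)$ be the largest $\beta$ such that $F(B(t,\gamma))$ lies in a ball of radius $\beta$, or $\infty$ if $F$ is constant on $B(t,\gamma)$. Then $d$ is definable and nondecreasing, and $d(\gamma_0)\geq v(f)$. Any point of $B(t,\gamma_0)$ gives the same function $d$ as $t$ does.

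\begin{Claim}
There is $c\in\N$ with $d(\gamma+k+c)\geq d(\gamma)+k$ for all $\gamma\geq\gamma_0$ and $k\in\N$.
\end{Claim}
\begin{proof}
Let $b$ be the bound of Fact \ref{QE}(ii) for the family of preimages of balls under $F$, and choose $c$ with $q^c>b$. We may assume $d(\gamma)<\infty$. Then $B(t,\gamma)$ is covered by the preimages of $q^k$ balls of radius $d(\gamma)+k$. It contains $q^{k+c}$ balls of radius $\gamma+k+c$. At most $bq^k<q^{k+c}$ of these meet both one of the preimages and its complement. So one of them is mapped into a single ball of radius $d(\gamma)+k$. As $d$ does not depend on the centre, the Claim follows.
\end{proof}

We have $v(y)>\gamma_0$ and $v(\tau_yf-f)\geq d(v(y))$, so we may assume that $d$ is finite on $[\gamma_0,v(y)]$. By Fact \ref{CD}(iii), there are $n\geq 1$ and a partition of this interval into finitely many intervals, on each of which $d$ is affine on every class modulo $n$.

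Let $[\alpha,\beta]$ be one of these intervals. If it is infinite, the Claim shows that the slope on the class of $\alpha$ is at least $1$. By monotonicity, $d(\beta)-d(\alpha)\geq\beta-\alpha-n$. If it is finite, $\beta-\alpha$ is a natural number and $d(\beta)\geq d(\alpha)$. Adding up, and using monotonicity between consecutive intervals, we find $C\in\N$ with
\[
v(\tau_yf-f)\ \geq\ d(\gamma_0)+v(y)-\gamma_0-C\ \geq\ v(f)-v(t)+(v(y)-m-C).
\]
The last bracket lies in $\Gamma$. Hence $w(\tau_yf-f)\geq w(f)-w(t)=w(f)+1$.
\end{proof}

Now let $E$ be a definable commutative group, written additively, with a definable exact sequence
\[
0\lra V\lra E\xrightarrow{\ \pi\ }C\lra0,
\]
where $V=\K^k$ and $C$ is $(\K,+)$ or $P_n$. To split it, we need only extend each coordinate function $\ell:V\to\K$ to a definable homomorphism on $E$. Fix one such $\ell$.

If $C=\K$, put $E'=E$ and $\sigma_e=\tau_{\pi(e)}$. If $C=P_n$, put $E'=\pi^{-1}(P_\infty)$ and $\sigma_e=\mu_{\pi(e)}$. Choose $s\in E(L_\infty)$ with $\pi(s)=t$. For $e\in E'$, the element $s+e-\sigma_e(s)$ lies in $V(L_\infty)$, so we can define
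\[
c(e)=\ell(s+e-\sigma_e(s))\in L_\infty.
\]
This is the restriction to $E'$ of a definable family of germs. It agrees with $\ell$ on $V$, and satisfies
\begin{equation}\label{cocycle}
c(e+e')=c(e)+\sigma_ec(e').
\end{equation}
Since $E$ is commutative, (\ref{cocycle}) implies
\begin{equation}\label{symm}
(\sigma_e-1)c(e')=(\sigma_{e'}-1)c(e).
\end{equation}

\begin{Prop}\label{addsplit}
Every definable commutative extension of $(\K,+)$ by $\K^k$ splits definably.
\end{Prop}
\begin{proof}
The idea is to subtract from $c$ its Newton interpolation polynomial. Choose $e_0$ with $\pi(e_0)=1$. Put $D=\tau_1-1$ and $u_j=D^{j-1}c(e_0)$ for $j\geq1$. By Lemma \ref{gain} there is $M\geq1$ with $w(u_j)>0$ for all $j>M$. Define a definable family of germs by
\[
Q(e)=c(e)-\sum_{j=1}^M\binom{\pi(e)}{j}u_j.
\]
Then $Q(e_0)=0$, and $Q$ agrees with $\ell$ on $V$. By Lemma \ref{germs}(iii), $w(Q(e))$ has a least value $\delta$, and $\delta\leq0$.

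Let $y=\pi(e)$ and $y'=\pi(e')$. By (\ref{symm}) we have $(\sigma_e-1)u_j=D^jc(e)$. Therefore
\[
(\sigma_e-1)c(e')=(\sigma_e-1)Q(e')+\sum_{j=1}^M\binom{y'}{j}D^jQ(e)+\sum_{i,j=1}^M\binom{y}{i}\binom{y'}{j}u_{i+j}.
\]
By (\ref{cocycle}), the left side is $c(e+e')-c(e)-c(e')$. Vandermonde's identity now gives
\begin{align*}
Q(e+e')-Q(e)-Q(e')={}&(\sigma_e-1)Q(e')+\sum_{j=1}^M\binom{y'}{j}D^jQ(e)\\
&+\sum_{\substack{1\leq i,j\leq M\\ i+j>M}}\binom{y}{i}\binom{y'}{j}u_{i+j}.
\end{align*}
Every term on the right has $w$-value greater than $\delta$, by Lemma \ref{gain} and the choice of $M$. So $Q$ induces a nonzero definable homomorphism $E\to\gr_\delta\cong\K$.

Suppose $\delta<0$. Then this homomorphism vanishes on $V$, and induces a definable additive map $\K\to\K$. That map is linear by Lemma \ref{homs}(i), and it vanishes at $1$ because $Q(e_0)=0$. So it is zero, a contradiction. Hence $\delta=0$, and $\res\circ Q$ is a definable homomorphism extending $\ell$.
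\end{proof}

\begin{Prop}\label{multsplit}
If $T$ has Puiseux expansions, then every definable commutative extension of $P_n$ by $\K^k$ splits definably over some $P_{n'}$.
\end{Prop}
\begin{proof}
Choose $e_0\in E'$ with $x_0=\pi(e_0)\neq1$. Then $x_0^\rho\neq1$ for every nonzero $\rho\in\Q$. Write $c(e_0)\equiv\sum_{\rho\geq0}b_\rho t^\rho$ modulo $\m$, with the sum finite, and put
\[
h=\sum_{\rho>0}\frac{b_\rho}{x_0^\rho-1}\,t^\rho,\qquad c'(e)=c(e)-(\sigma_e-1)h.
\]
The map $c'$ agrees with $\ell$ on $V$ and satisfies (\ref{cocycle}) and (\ref{symm}). Also $c'(e_0)\in\Ow$. So for each $e\in E'$,
\[
(\sigma_{e_0}-1)c'(e)=(\sigma_e-1)c'(e_0)\in\m.
\]
For $\rho>0$, the operator $\sigma_{e_0}-1$ acts on $\gr_{-\rho}$ by the nonzero scalar $x_0^\rho-1$. It follows that $c'(e)\in\Ow$. By (\ref{cocycle}), $\res\circ c'$ is a homomorphism on $E'$ extending $\ell$. It is relatively definable by Lemma \ref{germs}(iii). By compactness it extends to a definable homomorphism on some $\pi^{-1}(P_{n'})$.
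\end{proof}

The next statement is a form of Puiseux's theorem. We include a proof because we need it with arbitrary parameters.

\begin{Lemma}\label{puiseux}
The theories in Theorem \ref{T1} have Puiseux expansions.
\end{Lemma}
\begin{proof}
Let $\Lambda$ be the closure in $L_\infty$, for the valuation $w$, of the ring $\K[t^\rho:\rho\in\Q]$. It suffices to show that $\Lambda=L_\infty$.

The value group $\Q$ is archimedean, so geometric series show that $\Lambda$ is a field. The valuation $w$ on $L_\infty$ is henselian, being a coarsening of $v$. Newton's approximations converge, so $\Lambda$ is henselian too. The extension $L_\infty/\Lambda$ is immediate and has residue characteristic $0$. Hence $\Lambda$ is relatively algebraically closed in $L_\infty$. In the pure field, $L_\infty$ is algebraic over $\K(t)$, and we are done.

In the subanalytic case, let $\Phi$ be one of the named power series. After scaling we may assume that its coefficients are integral. Let $f$ be a tuple from $\Lambda$ with all $v(f_i)\geq0$. Write $f=b+\epsilon$, where $b$ is an integral tuple from $\K$ and $\epsilon$ is a tuple from $\Lambda\cap\m$. The Taylor polynomial $\Phi_j$ of $\Phi$ at $b$, of degree less than $j$, has coefficients in $\K$. By transfer from the standard model,
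\[
v(\Phi(f)-\Phi_j(\epsilon))\geq j\min_iv(\epsilon_i).
\]
The same inequality then holds for $w$. So $\Phi_j(\epsilon)$ converges to $\Phi(f)$, and $\Phi(f)\in\Lambda$. By Fact \ref{terms}, $\Lambda$ is definably closed, and therefore equals $L_\infty$.
\end{proof}

\subsection{Unipotent parts and linear representations}

A poly-$\Ga$ group $U$ is $dfg$ by Fact \ref{exact}. By Lemma \ref{homs}(iii) and induction, it has no nontrivial definable homomorphism to $\K^\times$. As $U$ has no proper finite index subgroup, Lemma \ref{flag} shows that every definable linear representation of $U$ is upper unitriangular in a suitable basis.

\begin{Prop}\label{unip}
Every poly-$\Ga$ group $U$ is definably isomorphic to $\bU(\K)$ for a unipotent algebraic group $\bU$.
\end{Prop}
\begin{proof}
We use induction on the length of the chain. So $U/U_1\cong\K$, and $U_1=\exp\fu_1$ for a nilpotent Lie algebra $\fu_1$ over $\K$. Conjugation by an element of $U$ is a definable Lie ring automorphism of $\fu_1$, so it is linear by Lemma \ref{homs}(i). We obtain a definable representation of $U$ on $\fu_1$.

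Take a complete flag $(E_i)$ of $\fu_1$ such that $U$ acts trivially on each $E_i/E_{i-1}$. Considering the action of $U_1$, we see that $[\fu_1,E_i]\sq E_{i-1}$. Hence the groups $\exp E_i$, followed by $U$, form a central series of $U$ with all factors isomorphic to $\K$. So $U$ is nilpotent. It is uniquely divisible, since this property is preserved by central extensions.

Let $\fu$ be the definable Lie ring given by Fact \ref{malcev}. Its additive group is a definable commutative extension of $\K$ by the vector group $\fu_1$. By Proposition \ref{addsplit} it is definably isomorphic to some $\K^d$. The bracket is definable and biadditive, so it is $\K$-bilinear by Lemma \ref{homs}(i). Now apply Fact \ref{alg}(i).
\end{proof}

\begin{Prop}\label{linear}
Let $G$ be $dfg$, with standard sequence $1\to U\to H\to(P_n)^r\to1$. Let $\theta:G\to\GL_k(\K)$ be a definable homomorphism, $\bG$ the Zariski closure of its image, and $\bB$ the identity component of $\bG$. Then $\bB$ is trigonalizable, $\bB_u(\K)=\theta(U)$, and $\theta(G)$ has finite index in $\bG(\K)$.
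\end{Prop}
\begin{proof}
Shrink $H$ so that $\theta(H)$ is contained in $\bB(\K)$ and preserves a complete flag (Lemma \ref{flag}). Since $\theta(H)$ is Zariski dense in $\bB$, the group $\bB$ is trigonalizable.

The group $\theta(U)$ is unitriangular. By Proposition \ref{unip} and Fact \ref{malcev}, $\log\circ\,\theta\circ\exp$ is a definable Lie ring homomorphism from $\fu$ to the strictly upper triangular matrices. It is linear by Lemma \ref{homs}(i). So $\theta(U)=\bN(\K)$ for a unipotent algebraic subgroup $\bN$ of $\bB$. By density, $\bN$ is normal and $\bB/\bN$ is commutative. Thus $\bB/\bN\cong\Ga^j\times\Gm^l$.

Now $\theta$ induces a definable homomorphism $\psi:(P_n)^r\to\K^j\times(\K^\times)^l$ with Zariski dense image. By Lemma \ref{homs}(iii) we have $j=0$, so $\bN=\bB_u$. The homomorphism $\varphi:\Gm^r\to\Gm^l$ of Lemma \ref{homs}(iv) has dense image, so it is surjective. Hence $\varphi\circ\varphi'$ is a nonzero power map for some algebraic homomorphism $\varphi':\Gm^l\to\Gm^r$. It follows that the image of $\psi$ contains some $(P_{n''})^l$. So $\theta(H)$ has finite index in $\bB(\K)$, and therefore in $\bG(\K)$.
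\end{proof}

\subsection{The structure of $dfg$ groups}

Let $G$ be $dfg$, and fix a standard sequence $1\to U\to H\xrightarrow{\pi}(P_n)^r\to1$. Identify $U$ with $\bU(\K)=\exp\fu$. By Lemma \ref{homs}(i), conjugation gives a definable representation $\Ad:H\to\GL(\fu)$ by Lie algebra automorphisms.

\begin{Prop}\label{cartan}
After shrinking $H$ and changing $\pi$ and $n$, there are a definable commutative subgroup $A\leq H$ and an algebraic action $\varphi$ of $\Gm^r$ on $\bU$ by automorphisms such that:
\begin{enumerate}
\item[(i)] $H=UA$;
\item[(ii)] $V=U\cap A$ is central in $H$, and equals $\exp\fv$ for a linear subspace $\fv$ of the centre of $\fu$;
\item[(iii)] each $g\in A$ acts on $U$ by conjugation as $\varphi(\pi(g))$.
\end{enumerate}
\end{Prop}
\begin{proof}
Apply Proposition \ref{linear} to $\Ad$. After shrinking $H$, the group $\Ad(H)$ has finite index in $\bB(\K)$. Here $\bB=\bB_u\rtimes\bS$ is a group of automorphisms of $\fu$, the torus $\bS$ is split, and $\bB_u(\K)=\Ad(U)$. Let $A_0=\Ad^{-1}(\bS(\K))$. Then $H=UA_0$, and $U\cap A_0$ is the centre $Z=\exp\fz$ of $U$. In particular $A_0/Z$ is commutative.

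Write $\fz=\fv\oplus\fv'$, where $\fv$ is the fixed space of $\bS$ and $\fv'$ is the sum of the other weight spaces. The group $V=\exp\fv$ commutes with $U$ and with $A_0$, so it is central in $H$. The group $\Ad(A_0)$ has finite index in $\bS(\K)$, so it is Zariski dense in $\bS$. We may therefore choose $h\in A_0$ such that $1-\Ad(h)$ is invertible on $\fv'$. Let $A$ be the preimage in $A_0$ of the centralizer of $hV$ in $A_0/V$. It is definable, and $A\cap U=A\cap Z=V$.

For $X\in\fz$ we have
\[
\exp(X)\,h\exp(-X)=\exp\bigl((1-\Ad(h))X\bigr)\,h.
\]
So modulo $V$, the $Z$-conjugates of $h$ fill the coset $Zh$. Every $A_0$-conjugate of $h$ lies in that coset. Hence $A_0=ZA$ and $H=UA$, and $\pi$ induces an isomorphism $A/V\cong(P_n)^r$.

Commutators of elements of $A$ lie in the central subgroup $V$. So for $g\in A$, the map $x\mapsto[x,g]$ induces a definable homomorphism $(P_n)^r\to V$. It is trivial by Lemma \ref{homs}(iii). Thus $A$ is commutative.

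Finally, $\Ad|_A=\psi\circ\pi$ for a definable homomorphism $\psi:(P_n)^r\to\bS(\K)$. Take $e$, $n'$ and $\varphi:\Gm^r\to\bS$ as in Lemma \ref{homs}(iv), with $P_{n'}$ torsion-free. The map $x\mapsto x^e$ is an isomorphism $(P_{n'})^r\to(P_{n'e})^r$. Shrink $H$ and $A$ to the preimages of $(P_{n'e})^r$, and compose $\pi$ with the inverse of this isomorphism. Then (iii) holds, and (i) and (ii) are preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $H$, $U$, $A$ and $V$ as in Proposition \ref{cartan}. Part (ii) is immediate. Let $\bV$ be the algebraic subgroup of $\bU$ with Lie algebra $\fv$. Then $H/V$ is the semidirect product of $U/V$ and $A/V$, so definably
\[
H/V\ \cong\ (\bU/\bV)(\K)\rtimes_\varphi(P_n)^r.
\]
This is a finite index subgroup of the group of $\K$-points of the connected trigonalizable group $(\bU/\bV)\rtimes_\varphi\Gm^r$, which proves (iii).

The group $\Ad(H)$ lies in the trigonalizable group $\bB$ from the proof of Proposition \ref{cartan}. So it preserves a complete flag in $\fu$. The members of this flag are $\Ad(U)$-invariant, hence ideals. Their exponentials are definable normal subgroups of $H$, with successive quotients $(\K,+)$. Continuing the chain with the groups $\pi^{-1}((P_n)^i\times\{1\}^{r-i})$ gives (i). The converse follows from Fact \ref{exact}.
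\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition \ref{multsplit}, Puiseux expansions imply (a).

Assume (a), and let $G$ be $dfg$, with $H$, $A$ and $V$ as in Proposition \ref{cartan}. After shrinking $H$, the map $\pi:A\to(P_n)^r$ has a definable homomorphic section over each of the $r$ factors. As $A$ is commutative, the product of these is a homomorphic section over $(P_n)^r$. Hence definably
\[
H\ \cong\ \bU(\K)\rtimes_\varphi(P_n)^r\ \leq\ (\bU\rtimes_\varphi\Gm^r)(\K).
\]
In particular $H$ has a faithful definable linear representation. Since $H$ has finite index in $G$, the induced representation $\theta$ of $G$ is finite-dimensional, definable and faithful. Proposition \ref{linear}, applied to $\theta$, gives (b).

Assume (b), and let $E$ be a definable commutative extension of $P_n$ by $V=\K^k$. It is $dfg$ by Fact \ref{exact}, and the given extension is a standard sequence for it. By (b) we may take $E$ to be a group of matrices. The group $\bB$ of Proposition \ref{linear} is then commutative, so $\bB=\bB_u\times\bS$, and $\bB_u(\K)=V$. Projection to the first factor is a definable retraction of $E\cap\bB(\K)$ onto $V$. This subgroup has finite index in $E$, so it contains the preimage of some $P_{n'}$. Thus (a) holds.
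\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $G$ is $dfg$, apply Lemma \ref{puiseux} and Theorem \ref{T3}. Conversely, suppose that the identity component $\bB$ of $\bG$ is trigonalizable. Then $\bB(\K)$ has a definable normal series with factors $(\K,+)$ and $\K^\times$, so it is $dfg$ by Fact \ref{exact}. Hence so are $\bG(\K)$ and its definable finite index subgroups.
\end{proof}

\begin{Cor}
Every subanalytic $dfg$ group is definably isomorphic to a semialgebraic group of matrices.
\end{Cor}
\begin{proof}
With $\bG$ and $\bB=\bB_u\rtimes\Gm^l$ as in the last proof, a finite index subgroup of $\bG(\K)$ is a finite union of cosets of some $\bB_u(\K)\rtimes(P_n)^l$.
\end{proof}

\begin{Rmk}\label{sharp}
In Theorem \ref{T1} we cannot require $\bG$ to be connected, since every finite group is $dfg$. Nor can we require $G$ to be all of $\bG(\K)$. Indeed, take $G=P_n$ torsion-free. The identity component of $\bG$ would have to be $\Gm$ or $\Ga$. But $\Gm(\K)$ has torsion, and $P_n$ has no divisible subgroup of finite index.
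\end{Rmk}

\begin{thebibliography}{99}

\bibitem{AGJ} P. And\'ujar Guerrero and W. Johnson, Around definable types in $p$-adically closed fields, arXiv:2208.05815.

\bibitem{CS} A. Chernikov and P. Simon, Definably amenable NIP groups, J. Amer. Math. Soc. 31 (2018).

\bibitem{C03} R. Cluckers, Presburger sets and $P$-minimal fields, J. Symbolic Logic 68 (2003).

\bibitem{C04} R. Cluckers, Analytic $p$-adic cell decomposition and integrals, Trans. Amer. Math. Soc. 356 (2004).

\bibitem{CL} R. Cluckers and L. Lipshitz, Fields with analytic structure, J. Eur. Math. Soc. 13 (2011), 1147--1223.

\bibitem{CD} P. Cubides Kovacsics and F. Delon, Definable completeness of $P$-minimal fields and applications, J. Math. Log. 22 (2022); arXiv:2007.07521.

\bibitem{CN} P. Cubides Kovacsics and K. H. Nguyen, An example of a $P$-minimal structure without definable Skolem functions, arXiv:1605.00945.

\bibitem{DH} L. Darni\`ere and I. Halupczok, Cell decomposition and classification of definable sets in $p$-optimal fields, J. Symbolic Logic 82 (2017).

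\bibitem{DvdD} J. Denef and L. van den Dries, $p$-adic and real subanalytic sets, Ann. of Math. 128 (1988), 79--138.

\bibitem{vdD84} L. van den Dries, Algebraic theories with definable Skolem functions, J. Symbolic Logic 49 (1984).

\bibitem{vdD97} L. van den Dries, $T$-convexity and tame extensions II, J. Symbolic Logic 62 (1997).

\bibitem{DHM} L. van den Dries, D. Haskell and D. Macpherson, One-dimensional $p$-adic subanalytic sets, J. London Math. Soc. 59 (1999).

\bibitem{F} J. Flenner, Relative decidability and definability in henselian valued fields, J. Symbolic Logic 76 (2011).

\bibitem{HM} D. Haskell and D. Macpherson, A version of $o$-minimality for the $p$-adics, J. Symbolic Logic 62 (1997).

\bibitem{J} W. Johnson, A note on fsg groups in $p$-adically closed fields, arXiv:2108.06092.

\bibitem{JY} W. Johnson and N. Yao, Abelian groups definable in $p$-adically closed fields, arXiv:2206.14364.

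\bibitem{K} E. I. Khukhro, \emph{$p$-Automorphisms of Finite $p$-Groups}, Cambridge University Press, 1998.

\bibitem{MS} C. Miller and S. Starchenko, A growth dichotomy for $o$-minimal expansions of ordered groups, Trans. Amer. Math. Soc. 350 (1998).

\bibitem{M} J. S. Milne, \emph{Algebraic Groups}, Cambridge University Press, 2017.

\bibitem{MOS} S. Montenegro, A. Onshuus and P. Simon, Stabilizers, groups with $f$-generics in NTP$_2$ and PRC fields, arXiv:1610.03150.

\bibitem{Mo} M.-H. Mourgues, Cell decomposition for $P$-minimal fields, Math. Log. Q. 55 (2009).

\bibitem{OP} A. Onshuus and A. Pillay, Definable groups and compact $p$-adic Lie groups, J. London Math. Soc. 78 (2008).

\bibitem{PS05} Y. Peterzil and S. Starchenko, On torsion-free groups in $o$-minimal structures, Illinois J. Math. 49 (2005).

\bibitem{PS17} Y. Peterzil and S. Starchenko, Topological groups, $\mu$-types and their stabilizers, J. Eur. Math. Soc. 19 (2017).

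\bibitem{PY16} A. Pillay and N. Yao, On minimal flows, definably amenable groups, and $o$-minimality, Adv. Math. 290 (2016).

\bibitem{PY} A. Pillay and N. Yao, On groups with definable $f$-generics definable in $p$-adically closed fields, arXiv:1911.01833.

\bibitem{PYZ} A. Pillay, N. Yao and Z. Zhang, On groups definable in $p$-adically closed fields, arXiv:2601.20565.

\bibitem{PR} A. Prestel and P. Roquette, \emph{Formally $p$-adic Fields}, Lecture Notes in Mathematics 1050, Springer, 1984.

\bibitem{Z} Z. Zhang, On the uniformity of definably amenable radicals and dfg-fsg decompositions in $p$-adically closed fields, arXiv:2611.29554.

\end{thebibliography}

\end{document}
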